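\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Convergence and non-convergence of ALS]{Convergence and non-convergence of
alternating least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question whether alternating least squares for CP tensor
approximation always converges. For every order $d\geq3$ and rank $r\geq2$ there is a run
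with bounded factors and uniquely solvable subproblems whose tensors accumulate on a
closed curve. For rank-two approximation of the $3\times3\times3$ determinant tensor such
a curve appears for an explicit open set of starting points. On the other hand, reading
the method as a descent scheme with a partial regularizer, we prove that in order three
the tensors converge as soon as one subproblem per sweep stays well conditioned.
\end{abstract}
\maketitle

\section{Introduction}
Alternating least squares (ALS) has been the standard method for approximating a tensor
by a sum of $r$ rank-one terms since 1970 \cite{CC,Har,KB}. It decreases the error at
every step, but much less is known about its iterates. The factors may escape to
infinity, because a best approximation need not exist \cite{dSL,KDS}. The tensors $X_k$
which they represent behave better. They are bounded, and their increments are square
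summable \cite{Moh}, so they either converge or have a continuum of accumulation points.
The convergence problem for ALS is to decide whether the second case occurs, and whether
it is at least excluded when the factors stay bounded.

For $r=1$ convergence was proved by Wang and Chu \cite{WC} for almost all targets, and by
Uschmajew \cite{U15} for all targets. For $r\geq2$ there are local results
\cite{U12,HINW}, results for regularized variants \cite{XY}, and conditional results.
Espig, Hackbusch and Khachatryan \cite{EHK} show that accumulation points are critical
under boundedness and a constant rank condition. Uschmajew \cite{U15} obtains convergence
when all subproblems are uniformly positive definite, and points out that no argument is
available to guarantee this beyond rank one. Yang \cite{Yang} relaxes this hypothesis,
still imposing a condition on every mode. Work on diverging factors commonly describes the
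tensors as converging to a boundary point of the set of tensors of rank at most $r$, see
e.g.\ \cite{SDL}. To our knowledge neither a general proof nor a counterexample was known,
with or without bounded factors.

Our convergence theorem uses an idea of Noll \cite{Noll}, developed for the EM algorithm. A
descent method may be regularized only partially. One should then separate the
\emph{accurate} parameter, which the regularizer sees, from the \emph{spare} parameter,
which it does not, and use the \L ojasiewicz inequality to control the former alone. For
ALS the accurate parameter is the tensor, and the spare parameter is its decomposition. We
find that the argument survives uncontrolled motion of the spare parameter in two
consecutive modes. For tensors of order three, one well conditioned subproblem per sweep
is therefore enough for convergence (Theorem \ref{thm_partial}).

In a counterexample, three modes thus have to degenerate together.
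Our main results show that this does happen, in two different ways, both with $r=2$. In
Theorem \ref{thm_bounded} the two terms merge, all factors stay bounded, and the tensors
wind forever around a closed curve. In Theorem \ref{thm_open} the two terms diverge, and
the tensors wind around a closed curve for every start in an open set. In both cases all
subproblems have unique solutions, so the failure does not depend on tie-breaking or
normalization. It follows that rank one is the only rank for which ALS always converges
(Theorem \ref{thm_all}).

Powell \cite{Pow} showed that coordinate descent can cycle on specially designed
functions, and a shrinking copy of his cycle drives the example in Theorem
\ref{thm_bounded}. Spiralling descent trajectories are known for smooth functions
\cite{AMA,BP}. In our examples the objective is the usual polynomial least squares
function, which does satisfy the \L ojasiewicz inequality. Recent work on recovery by
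overparametrized ALS from random starts, see \cite{ASV}, concerns exactly decomposable
targets and is complementary to the question studied here.

Section \ref{sec_prep} collects the tools, and Section \ref{sec_conv} contains the
positive results. The two counterexamples are given in Sections \ref{sec_bounded} and
\ref{sec_open}. Section \ref{sec_general} treats arbitrary order and rank, and Section
\ref{sec_ex} adds some examples.

\section*{Notation}
Tensors are elements of $\R^{n_1}\otimes\dots\otimes\R^{n_d}$, $d\geq3$, with the
euclidean scalar product. We write $X_{(i)}$ for the unfolding of $X$ in mode $i$, a
matrix with $n_i$ rows, and $U_i(X)$ for its column space. For a square matrix $g$, the
tensor $g_iX$ is obtained by applying $g$ in mode $i$, so that $(g_iX)_{(i)}=gX_{(i)}$.
The pseudo-inverse of a matrix $B$ is $B^\dagger$.

\section{Preparation}\label{sec_prep}

\subsection{Alternating least squares}
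Fix a target tensor $T$ and $r\geq1$. For a family $a=(a^i_j)$ of \emph{factors}
$a_j^i\in\R^{n_i}$ put
$$
\pi(a)=\sum_{j=1}^r a^1_j\otimes\dots\otimes a^d_j,\qquad f(X)=\|X-T\|^2,\qquad
F=f\circ\pi .
$$
Step $k\geq1$ of ALS works in the mode $i=i(k)\equiv k \pmod d$. It passes from
$a^{(k-1)}$ to $a^{(k)}$ by minimizing $F$ over $a^i_1,\dots,a^i_r$. A \emph{sweep}
consists of the steps in modes $1,\dots,d$. We put $X_k=\pi(a^{(k)})$.

Let $b_j=\bigotimes_{l\neq i}a_j^l$ be the products of the factors which are kept fixed in
step $k$. Then $X_k$ is the orthogonal projection of $T$ on the space of all $X$ such that
the rows of $X_{(i)}$ lie in the span of the $b_j$. Hence
\begin{equation}\label{normal}
(X_k-T)_{(i)}\,b_j=0,\qquad j=1,\dots,r.
\end{equation}

\begin{definition}
Let $\sigma_k=\min_{\|c\|=1}\big\|\sum_j c_jb_j/\|b_j\|\big\|$, with $\sigma_k=0$ if some
$b_j$ vanishes. A run of ALS is \emph{regular} if $\sigma_k>0$ for all $k$.
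\end{definition}

A run is regular iff every subproblem has a unique solution. In that case, rescaling the
factors within the rank-one terms has no effect on the $X_k$.

\subsection{The partial regularizer of ALS}
The space on which $T$ is projected in step $k$ contains $X_{k-1}$. By Pythagoras,
\begin{equation}\label{pyth}
F(a^{(k)})+\Psi(a^{(k)},a^{(k-1)})=F(a^{(k-1)}),\qquad
\Psi(a,a'):=\|\pi(a)-\pi(a')\|^2 .
\end{equation}
This is the descent relation of a proximal method. The regularizer $\Psi$ is partial as in
\cite{Noll}, with the multilinear map $\pi$ in place of a linear projection. From
\eqref{pyth} we see that $f(X_k)$ decreases to a limit $f^*$, that the $X_k$ are bounded,
and that $X_k-X_{k-1}\to0$. In particular, the set of accumulation points of the $X_k$ is
connected.

Unlike a proximal step, an ALS step gives information on only one block of $\nabla F$. The
convergence theorem of \cite{Noll} therefore does not apply as it stands.

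\subsection{\L ojasiewicz inequality}
Let $F$ be a polynomial, $\mathcal K$ a compact set and $f^*\in\R$. Then there are
$\theta\in(\frac12,1)$ and $c,\epsilon>0$ with
\begin{equation}\label{loj}
|F(a)-f^*|^\theta\leq c\|\nabla F(a)\|\quad\text{for all } a\in\mathcal K
\text{ with } |F(a)-f^*|\leq\epsilon .
\end{equation}
This follows from the local inequality \cite{Loj} by covering $\mathcal K\cap\{F=f^*\}$.

\subsection{Tensors of multilinear rank two}\label{sec_orbits}
Let $d=3$. The orbits of $GL_{n_1}\times GL_{n_2}\times GL_{n_3}$ are semi-algebraic,
hence embedded submanifolds. The tangent space of the orbit of $X$ at $X$ is
$S_1(X)+S_2(X)+S_3(X)$, where
$$
S_i(X)=\{g_iX: g\in\R^{n_i\times n_i}\}.
$$
Let $\M$ be the manifold of tensors with $\dim U_i(X)=2$ for $i=1,2,3$. It is an open
subset of the vector bundle with fibre $U_1\otimes U_2\otimes U_3$ over the triples of
planes. For $X\in\M$ let $\Delta(X)$ be Cayley's hyperdeterminant of the $2\times2\times2$
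array $(x_{klm})$ of coordinates of $X$ in orthonormal bases of the $U_i(X)$. We use the
following facts from \cite{dSL}.
\begin{enumerate}
\item[(a)] The tensors with $\dim U_i(X)\leq2$ for all $i$ form finitely many orbits.
\item[(b)] $\M$ consists of the three orbits $\{\Delta>0\}$, $\{\Delta<0\}$ and
$\{\Delta=0\}$. Elements of the first have rank two, the others have rank three. The last
orbit consists of the elements of $\M$ of the form
$v_1'\otimes v_2\otimes v_3+v_1\otimes v_2'\otimes v_3+v_1\otimes v_2\otimes v_3'$.
\item[(c)] $\Delta$ does not depend on the bases. If $g$ is invertible and the columns of
$B$ are an orthonormal basis of $U_i(X)$, then
$\Delta(g_iX)=\det(B^\top g^\top gB)\Delta(X)$.
\item[(d)] If all coordinates other than $x_{000},x_{011},x_{101},x_{110}$ vanish, then
$\Delta(X)$ is four times the product of these.
\end{enumerate}

\section{Convergence of the accurate parameter}\label{sec_conv}

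\begin{theorem}\label{thm_partial}
{\bf (Partial convergence).} Suppose there are $\sigma>0$ and indices $k_1<k_2<\dots$ with
bounded gaps such that $\sigma_k\geq\sigma$ whenever $k_n<k\leq k_n+d-2$. Then
$\sum_k\|X_k-X_{k-1}\|<\infty$. The limit $X_\infty$ of the $X_k$ is $\pi(a^*)$ for a
critical point $a^*$ of $F$, and $\|X_k-X_\infty\|=O(k^{-\rho})$ for some $\rho>0$.
\end{theorem}

\begin{proof}
1) After discarding some indices we may assume $k_1\geq 1$ and $d\leq k_{n+1}-k_n\leq\ell$
for some $\ell$. Put $e_n=f(X_{k_n})-f^*$ and $\delta_n=(e_n-e_{n+1})^{1/2}$. By
\eqref{pyth} the steps between $k_n$ and $k_{n+1}$ have total length at most
$\sqrt\ell\,\delta_n$.

2) Let $Z_{k,1},\dots,Z_{k,r}$ be the rank-one terms of $a^{(k)}$. If tensors $W_j$ have
unfoldings of the form $v_jb_j^\top$ in mode $i(k)$, then
$\sigma_k^2\sum_j\|W_j\|^2\leq\|\sum_jW_j\|^2$. We apply this to $Z_{k-1,j}$ and to
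$Z_{k,j}-Z_{k-1,j}$ for $k_n<k\leq k_n+d-2$. It gives, uniformly in $n$,
\begin{equation}\label{terms}
Z_{m,j}=O(1),\qquad Z_{m,j}-Z_{k_n,j}=O(\delta_n)\qquad\text{for } k_n\leq m\leq k_n+d-2 .
\end{equation}

3) Write $k=k_n$ and $G_i(X,Z)=(X-T)_{(i)}Z_{(i)}^\top$. Every mode $i$ equals $i(l)$ for
some $l$ with $k\leq l\leq k+d-1$. By \eqref{normal} we have $G_i(X_l,Z_{m,j})=0$ both for
$m=l-1$ and for $m=l$. One of these two values of $m$ is covered by \eqref{terms}. Since
$G_i$ is Lipschitz on bounded sets,
$$
G_i(X_k,Z_{k,j})=O(\delta_n)\quad\text{for all } i,j .
$$

4) Rescale $a^{(k)}$, keeping its terms, so that all factors in the modes other than
$i(k+1)$ are unit vectors. This is possible because $\sigma_{k+1}>0$. Call the result
$\hat a_n$. It is bounded by \eqref{terms}. The gradient of $F$ at $\hat a_n$ with respect
to a unit factor $a_j^i$ is $2G_i(X_k,Z_{k,j})a_j^i$. In the mode $i=i(k+1)$ it is
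$2(X_k-T)_{(i)}b_j=2(X_k-X_{k+1})_{(i)}b_j$ by \eqref{normal}, where now $\|b_j\|=1$.
Therefore
$$
\pi(\hat a_n)=X_{k_n},\qquad \nabla F(\hat a_n)=O(\delta_n).
$$

5) If some $e_n$ vanishes, the $X_k$ are eventually constant. Otherwise \eqref{loj} gives
$e_n^\theta\leq C\delta_n$ for large $n$. As in \cite{AB,Noll}, concavity yields
$$
\delta_n\leq Ce_n^{-\theta}(e_n-e_{n+1})\leq
\tfrac{C}{1-\theta}\big(e_n^{1-\theta}-e_{n+1}^{1-\theta}\big).
$$
So the steps after $k_n$ have total length $O(e_n^{1-\theta})$. Moreover,
$e_{n+1}^{1-2\theta}-e_n^{1-2\theta}\geq(2\theta-1)e_n^{-2\theta}\delta_n^2
\geq(2\theta-1)C^{-2}$, which gives the rate with $\rho=\frac{1-\theta}{2\theta-1}$. In
either case any accumulation point of the $\hat a_n$ serves as $a^*$.
\end{proof}

\begin{remark}
1) Nothing is assumed about the remaining steps. They may be singular, and their solutions
may be chosen arbitrarily. For $d=3$ it suffices that
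$$
\liminf_{n\to\infty}\ \max(\sigma_{3n+1},\sigma_{3n+2},\sigma_{3n+3})>0 .
$$

2) The number $d-2$ also occurs in the theorem of Grippo and Sciandrone \cite{GS} on
criticality of accumulation points of the block Gauss--Seidel method.
\end{remark}

In rank two the hypothesis can be dropped for most targets. The argument follows the
genericity idea of \cite{WC}.

\begin{proposition}\label{prop_generic}
Let $d=3$ and $r=2$. For almost every $T$, the $X_k$ converge in every run.
\end{proposition}

\begin{proof}
By \eqref{normal} we have $X_k-T\perp S_{i(k)}(X_k)$. Since $X_k-X_{k-1}\to0$, every
accumulation point $X$ satisfies $\langle X-T,g_iX\rangle=0$ for all $g$ and $i$. Thus $X$
is a critical point of $f$ on its orbit, which is one of the finitely many orbits in (a).
On a submanifold, the squared distance to almost every point $T$ has only non-degenerate
critical points \cite[Thm.~6.6]{Mil}. For such $T$ the set of accumulation points is
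countable. Being connected, it is a single point.
\end{proof}

\section{Failure with bounded factors}\label{sec_bounded}
We regard $\C$ as $\R^2$ with scalar product $\re(\bar uv)$, and take all tensor products
over $\R$. Let
$$
V_1=\C\oplus\C\cong\R^4,\qquad V_2=\R\oplus\C\cong\R^3,\qquad V_3=\C\oplus\R\cong\R^3,
$$
and write the elements of $V_i$ as $(p_i,q_i)$. With $\tau=1+\ii$, let $T$ be the tensor
of the trilinear form
\begin{equation}\label{T1}
\re\big[\,\bar p_1(p_2p_3+q_2q_3)+\bar q_1(\tau p_2q_3+\bar q_2p_3)\,\big].
\end{equation}
Its entries are $0$ and $\pm1$. The form is unchanged when $p_1,q_2,p_3$ are multiplied by
the same $e^{\ii\phi}$. Consider the closed curve of rank-one tensors
$$
Z(\phi)=(e^{\ii\phi},0)\otimes(1,0)\otimes(e^{\ii\phi},0).
$$

\begin{theorem}\label{thm_bounded}
{\bf (Non-convergence with bounded factors).} For the target \eqref{T1} and $r=2$ there is
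a regular run of ALS with bounded factors such that, for a constant $c$,
$$
X_{3n}-Z\big(\tfrac1{12}\log n+c\big)\to0 .
$$
In particular, every $Z(\phi)$ is an accumulation point of the $X_k$.
\end{theorem}

\begin{proof}
1) We consider decompositions with the two terms
$\frac12(p_1,\pm q_1)\otimes(p_2,\pm q_2)\otimes(p_3,\pm q_3)$, where the three signs
agree and all $p_i,q_i$ are non-zero. Inside tensor products we write $p_i$ for $(p_i,0)$
and $q_i$ for $(0,q_i)$. The sum of the two terms is
$$
X=p_1\otimes b_++q_1\otimes b_-,\qquad b_+=p_2\otimes p_3+q_2\otimes q_3,\quad
b_-=p_2\otimes q_3+q_2\otimes p_3 .
$$
In mode 1 the fixed products are $b_+\pm b_-$, and $b_+,b_-$ are non-zero and orthogonal.
So the subproblem has a unique solution, with tensor
$\sum_\pm \|b_\pm\|^{-2}(T_{(1)}b_\pm)\otimes b_\pm$. By \eqref{T1}, $T_{(1)}b_+$ lies in
the first summand of $V_1$ and $T_{(1)}b_-$ in the second. The form of the decomposition
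is therefore preserved. The same holds in the other modes, and the three steps are
\begin{equation}\label{upd}
\begin{aligned}
p_1&\leftarrow\frac{p_2p_3+q_2q_3}{|p_2p_3|^2+|q_2q_3|^2},&
q_1&\leftarrow\frac{\tau p_2q_3+\bar q_2p_3}{|p_2q_3|^2+|q_2p_3|^2},\\
p_2&\leftarrow\frac{\re(\bar p_1p_3+\tau\bar q_1q_3)}{|p_1p_3|^2+|q_1q_3|^2},&
q_2&\leftarrow\frac{p_1q_3+\bar q_1p_3}{|p_1q_3|^2+|q_1p_3|^2},\\
p_3&\leftarrow\frac{p_1p_2+q_1q_2}{|p_1p_2|^2+|q_1q_2|^2},&
q_3&\leftarrow\frac{\re(\bar p_1q_2+\tau\bar q_1p_2)}{|p_1q_2|^2+|q_1p_2|^2}.
\end{aligned}
\end{equation}

2) Suppose a sweep starts from $(1,wz)\in V_2$ and $(1,z)\in V_3$, where $z\in\R$ and
$w\in\C$ are non-zero. Put $h=z^2$, and write the results of the three steps as
$(p_1,\alpha z)$, $(p_2,\beta z)$, $(p_3,\gamma z)$, with $\alpha,\beta\in\C$ and
$\gamma\in\R$. The left column of \eqref{upd} reads
\begin{equation}\label{ps}
p_1=\frac{1+hw}{1+h^2|w|^2},\qquad
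p_2=\frac{\re(p_1+h\tau\bar\alpha)}{|p_1|^2+h^2|\alpha|^2},\qquad
p_3=\frac{p_1p_2+h\alpha\beta}{|p_1p_2|^2+h^2|\alpha\beta|^2},
\end{equation}
and the right column reads
\begin{align}
\tau+\bar w&=h\alpha\,(1+|w|^2),\label{E1}\\
p_1+\bar\alpha&=h\beta\,(|p_1|^2+|\alpha|^2),\label{E2}\\
\re(\bar p_1\beta+\tau\bar\alpha p_2)&=h\gamma\,(|p_1\beta|^2+|\alpha p_2|^2).\label{E3}
\end{align}
More generally, let the sweep start from
\begin{equation}\label{state}
\lambda\,(1,e^{\ii\phi}wz)\in V_2,\qquad \mu\,(e^{\ii\phi},z)\in V_3,
\end{equation}
with real $\lambda,\mu\neq0$. By \eqref{upd} the results are
$(\lambda\mu)^{-1}(e^{\ii\phi}p_1,\alpha z)$, $\lambda(p_2,e^{\ii\phi}\beta z)$ and
$\mu(e^{\ii\phi}p_3,\gamma z)$. The last two are again of the form \eqref{state}, with
\begin{equation}\label{gauge}
\lambda'=\lambda p_2,\qquad \mu'=\mu|p_3|,\qquad \phi'=\phi+\arg p_3,\qquad
z'=\gamma z/|p_3|,
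\end{equation}
and with $w'$ and $h'=z'^2$ determined by
\begin{equation}\label{E4}
\bar p_3\beta=p_2\gamma w',\qquad h\gamma^2=h'|p_3|^2 .
\end{equation}

3) The map $(h,w)\mapsto(h',w')$ is singular at $h=0$, so we solve it backwards.
Substitute \eqref{ps} in \eqref{E1}--\eqref{E3} and \eqref{E4}. This gives eight real
equations for the eight real unknowns in $(h,w,\alpha,\beta,\gamma)$, with parameters
$(h',w')$. When $h=0$ all $p_i$ equal $1$. Hence for $(h',w')=(0,-\bar\tau)$ there is the
solution
\begin{equation}\label{base}
(h,w,\alpha,\beta,\gamma)=(0,-\bar\tau,-1,\bar\tau,-1).
\end{equation}
The Jacobian with respect to the unknowns is invertible there. Indeed, for a vector in its
kernel the second equation of \eqref{E4} gives $\dot h=0$. Then \eqref{E1} and \eqref{E2}
give $\dot w=\dot\alpha=0$. The remaining equations are $\re\dot\beta=0$ and
$\dot\beta=-\bar\tau\dot\gamma$, and they force $\dot\gamma=0$, $\dot\beta=0$. By the
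implicit function theorem, the unknowns are smooth functions of $(h',w')$ near
$(0,-\bar\tau)$. We write $(h,w)=\Xi(h',w')$.

4) For small $\rho>0$ let
$$
\mathcal R=\{(h,w):\ 0<h\leq\rho,\ |w+\bar\tau+3h|\leq h\}.
$$
Take $(h',w')\in\mathcal R$, and write $w'=-\bar\tau-(3+\nu)h'$ with $|\nu|\leq1$. The
unknowns differ from \eqref{base} by $O(h')$, so $h=h'+O(h'^2)$ by \eqref{E4}. Here and
below the constants do not depend on $\rho$. Using $\re\tau=1$ and $|\tau|^2=2$, we get
from \eqref{ps}
\begin{equation}\label{pexp}
p_1=1-\bar\tau h+O(h^2),\qquad p_2=1+O(h^2),\qquad p_3=1+2\ii h+O(h^2),
\end{equation}
and from \eqref{E1}, \eqref{E2}
\begin{equation}\label{wexp}
w=-\bar\tau-3h+O(h^2),\qquad \bar\alpha=-1+3\bar\tau h+O(h^2).
\end{equation}
Write $\gamma=-1+gh$, where $g$ is real and bounded. The first equation of \eqref{E4}
gives
$$
\bar p_1\beta=(1-\tau h)(1-gh)\big(\bar\tau+(3+\nu)h\big)(1+2\ii h)+O(h^2).
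$$
The real part of this is $1+(3+\re\nu-g)h+O(h^2)$. Also
$\re(\tau\bar\alpha p_2)=-1+6h+O(h^2)$, and the right hand side of \eqref{E3} is
$-3h+O(h^2)$. Hence $g=12+\re\nu+O(h)$, and the second equation of \eqref{E4} becomes
\begin{equation}\label{hexp}
h=h'+(24+2\re\nu)h'^2+O(h'^3).
\end{equation}

5) By \eqref{wexp} and \eqref{hexp} we can fix $\rho$ so small that the following holds
for all $(h',w')\in\mathcal R$. The numbers $w,\alpha,\beta,\gamma,p_1,p_2,p_3$ are
non-zero, we have
\begin{equation}\label{hbound}
h'+20h'^2\leq h\leq2h',
\end{equation}
and $(h,w)\in\mathcal R$ if $h'\leq\rho/2$.

Start from $(\epsilon,-\bar\tau-3\epsilon)$ and apply $\Xi$ until the first coordinate
exceeds $\rho/2$. By \eqref{hbound} this takes a finite number of steps, which tends to
infinity as $\epsilon\to0$. Reading these orbits in reverse, we obtain arbitrarily long
finite sequences in $\mathcal R$ with
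$$
(h_n,w_n)=\Xi(h_{n+1},w_{n+1}),\qquad h_n\geq2^{-n-1}\rho\qquad(n=0,1,\dots).
$$
Their $n$-th members lie in a compact subset of $\mathcal R$. A diagonal argument gives an
infinite sequence with the same properties, and $h_n\to0$ by \eqref{hbound}.

6) Start ALS from \eqref{state} with $\lambda=\mu=1$, $\phi=0$, $z=\sqrt{h_0}$ and
$w=w_0$. The initial factors in mode 1 play no role. By 2) and induction, the state after
$n$ sweeps is of the form \eqref{state}, with parameters $\lambda_n,\mu_n,\phi_n$, $w_n$
and $z_n^2=h_n$. No $p_i$ or $q_i$ vanishes, so the run is regular.

Since \eqref{wexp} holds for $w_{n+1}$ as well, we have $\nu=O(h_n)$ in \eqref{hexp}. Thus
$h_{n+1}^{-1}-h_n^{-1}=24+O(h_n)$, and
$$
h_n=\frac1{24n}+O\Big(\frac{\log n}{n^2}\Big).
$$
By \eqref{gauge} and \eqref{pexp}, the quotients $\lambda_{n+1}/\lambda_n$ and
$\mu_{n+1}/\mu_n$ are $1+O(n^{-2})$. So $\lambda_n$ and $\mu_n$ have finite non-zero
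limits, and all factors are bounded. Finally $\phi_{n+1}-\phi_n=2h_n+O(h_n^2)$, whence
$\phi_n=\frac1{12}\log n+c+o(1)$. As $X_{3n+1}=Z(\phi_n)+O(h_n)$ and
$X_{3n+1}-X_{3n}\to0$, the theorem follows.
\end{proof}

\begin{remark}
Since $\gamma\approx-1$, each $q_i$ changes sign at every update. This is the pattern of
Powell's cycle \cite{Pow}, here with amplitude of order $n^{-1/2}$. The terms move by
about $n^{-1/2}$ per step, while their sum moves only by about $n^{-1}$. So \eqref{terms}
fails in all three modes.
\end{remark}

\section{Failure on an open set of starting points}\label{sec_open}
Theorem \ref{thm_bounded} uses a specially chosen start. We now give a target for which
this is not necessary. Let $T\in\R^3\otimes\R^3\otimes\R^3$ be the determinant tensor,
$$
\langle T,v_1\otimes v_2\otimes v_3\rangle=\det(v_1,v_2,v_3).
$$
Then $\|T\|^2=6$ and $T_{(i)}T_{(i)}^\top=2I$. A rotation $Q\in SO(3)$ acts on tensors by
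being applied in all three modes. We write this as $Q\cdot X$ and note that $Q\cdot T=T$.

Let $e=(0,0,1)$, $u_i=(\cos\frac{2\pi i}3,\sin\frac{2\pi i}3,0)$ and $\kappa=\sqrt3/2$.
Let $J$ be the matrix of $v\mapsto e\times v$. We introduce the orthonormal tensors
$$
Y_0=e\otimes e\otimes e,\quad Y_1=e\otimes u_2\otimes u_3,\quad
Y_2=u_1\otimes e\otimes u_3,\quad Y_3=u_1\otimes u_2\otimes e,
$$
and put $X^*=\kappa(Y_1+Y_2+Y_3)$. Since $\langle T,Y_0\rangle=0$ and
$\langle T,Y_i\rangle=\kappa$ for $i\geq1$, we have $f(X^*+tY_0)=\frac{15}4+t^2$. By (b)
and (d), this tensor has rank two for $t>0$. The open set of starting points in the next
theorem is therefore non-empty.

\begin{theorem}\label{thm_open}
{\bf (Non-convergence on an open set).} Let $T$ be the determinant tensor and $r=2$. Every
run of ALS with $\|X_0-T\|<2$ is regular, and there is $Q\in SO(3)$ such that
$$
X_{3n}=Q\exp\Big(-\frac{\log n}{12\sqrt3}\,J\Big)\cdot X^*+O(n^{-1/2}),\qquad
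f(X_{3n})=\frac{15}4+\frac5{48n}+O(n^{-3/2}).
$$
In particular, the $X_k$ do not converge. Their accumulation points fill the closed curve
$\{Qe^{\phi J}\cdot X^*:\phi\in\R\}$.
\end{theorem}

\subsection{Reduction to the accurate parameter}
The factors will diverge, but in terms of the tensor alone the iteration is smooth. As in
\cite{EHK,ORU}, we describe ALS by projections on moving subspaces. The manifold $\M$ has
dimension 14. For $X\in\M$ the space $S_i(X)$ has dimension 6 and depends smoothly on $X$.
Let $\Phi_i(X)$ be the orthogonal projection of $T$ on $S_i(X)$. The maps $\Phi_i$ are
smooth, commute with rotations, and satisfy
\begin{equation}\label{pyth2}
f(X)-f(\Phi_i(X))=\|X-\Phi_i(X)\|^2 .
\end{equation}
If $\dim U_i(X)\leq1$ for some $i$, then $f(X)\geq4$, because $T_{(i)}T_{(i)}^\top=2I$.
For $c<4$ the set $\{X\in\M:f(X)\leq c\}$ is therefore compact and mapped into itself by
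each $\Phi_i$.

If a sum of two rank-one terms lies in $\M$, its two factors in each mode are linearly
independent. The ALS step in mode $i$ is then unique and is given by $\Phi_i$. So the runs
in Theorem \ref{thm_open} are regular, and $X_k=\Phi_{i(k)}(X_{k-1})$. We write
$\Phi=\Phi_3\circ\Phi_2\circ\Phi_1$.

The row space of $(X^*+tY_0)_{(1)}$ is spanned by the orthogonal vectors
$\kappa u_2\otimes u_3+te\otimes e$ and $e\otimes u_3+u_2\otimes e$. The matrix $T_{(1)}$
represents the cross product and maps them to $\kappa^2e$ and $2\kappa u_1$. The other
modes are alike, and we obtain
\begin{equation}\label{line}
\Phi_i(X^*+tY_0)=X^*+tY_0-\frac{t^2}{\kappa^2+t^2}(\kappa Y_i+tY_0).
\end{equation}
Let $N=SO(3)\cdot X^*$. A rotation fixing $X^*$ preserves the three planes
$U_i(X^*)=\operatorname{span}(e,u_i)$. There are finitely many such rotations, so
$\dim N=3$.

\subsection{Lemmas on the limit set}

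\begin{lemma}\label{lem_fixed}
The common fixed points of $\Phi_1,\Phi_2,\Phi_3$ in $\{X\in\M:f(X)<4\}$ are the points of
$N$. They are the minimizers of $f$ on $\M$, and $\operatorname{dist}(X_k,N)\to0$.
\end{lemma}

\begin{proof}
1) Points of $N$ are fixed by \eqref{line}. Conversely, a common fixed point $X$ with
$f(X)<4$ is a critical point of $f$ on its orbit.

For unit vectors $v_1,v_2,v_3$ let $P_i$ be the projection $v_iv_i^\top$ acting in mode
$i$. Put $c_1=\langle v_2,v_3\rangle$, $c_2=\langle v_3,v_1\rangle$,
$c_3=\langle v_1,v_2\rangle$. Then $\|P_iT\|^2=2$, $\|P_2P_3T\|^2=1-c_1^2$ and cyclically,
and $\|P_1P_2P_3T\|^2=\det(v_1,v_2,v_3)^2=1-\sum c_i^2+2c_1c_2c_3$. Consider the
orthogonal projections
$$
P=(I-P_1)(I-P_2)(I-P_3),\qquad P'=P_2P_3+P_3P_1+P_1P_2-2P_1P_2P_3 .
$$
The range of $P$ is $v_1^\perp\otimes v_2^\perp\otimes v_3^\perp$. The range of $P'$
consists of the tensors of the form displayed in (b). We find
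\begin{equation}\label{PT}
\|PT\|^2=2-2c_1c_2c_3,\qquad \|P'T\|^2=1+\textstyle\sum c_i^2-4c_1c_2c_3 .
\end{equation}

2) If $\Delta(X)\neq0$, choose the $v_i$ so that $X$ is in the range of $P$. If
$\Delta(X)=0$, choose them so that $X$ is in the range of $P'$. By (b), every tensor near
$X$ in the corresponding range for a nearby triple belongs to the orbit of $X$. Varying
first the tensor and then the triple, we see that $X=PT$, respectively $X=P'T$, and that
$(v_1,v_2,v_3)$ is a critical point of the corresponding function in \eqref{PT}. The
critical value is $6-f(X)>2$.

3) If the $v_i$ are linearly independent, the $c_i$ can be varied freely. At a critical
point of the first polynomial in \eqref{PT} we have $c_1c_2c_3=0$, with value 2. At a
critical point of the second we have $c_i^2=2c_1c_2c_3$ for all $i$, so $c_1c_2c_3$ is $0$
or $\frac18$, with value $1$ or $\frac54$. All these values are too small.

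Hence the $v_i$ are coplanar. On coplanar triples both functions equal
$2-2\cos\vartheta_1\cos\vartheta_2\cos\vartheta_3$, where the oriented angles
$\vartheta_i$ between the vectors add up to $0$ modulo $2\pi$. At a critical point with
value greater than 2 the $\tan\vartheta_i$ are equal, so the $\vartheta_i$ are all
congruent to $\pi/3$ or all congruent to $-\pi/3$ modulo $\pi$. After a rotation we have
$v_i=\pm Ju_i$ in the first case and $v_i=\pm u_i$ in the second. In both cases the
projection of $T$ is $X^*$.

4) By compactness $f$ attains its minimum on $\M$, and minimizers are common fixed points
by \eqref{pyth2}. Accumulation points of the $X_k$ are common fixed points as well, since
$X_k-X_{k-1}\to0$ and the $\Phi_i$ are continuous.
\end{proof}

Let $E$ and $K$ be the tangent spaces of $\M$ and $N$ at $X^*$. Put $S_i^*=S_i(X^*)$ and
$\hat K=K\oplus\R Y_0$. Note that $K\subset S_1^*+S_2^*+S_3^*$. Also $Y_0\perp S_i^*$,
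because each of $Y_1,Y_2,Y_3$ has a factor $u_l$ in a mode $l\neq i$. Let $\Pi_i:E\to E$
be the derivative of $\Phi_i$ at $X^*$, and $\Lambda=\Pi_3\Pi_2\Pi_1$. Let $H\succeq0$ be
half the Hessian of $f|_\M$ at $X^*$.

\begin{lemma}\label{lem_linear}
The kernel of $H$ is $K$. Every $\Pi_i$ is the identity on $\hat K$, and the map induced
by $\Lambda$ on $E/\hat K$ has spectral radius less than one.
\end{lemma}

\begin{proof}
1) Near $X^*$ we use as coordinates on $\M$ the unit normals $v_i\approx Ju_i$ of the
planes $U_i(X)$, together with the fibre component $X-PT$. By \eqref{PT},
$$
f(X)=\|X-PT\|^2+4+2c_1c_2c_3 .
$$
Let $\psi_i$ be the latitudes of the $v_i$, and let $\frac{2\pi}3+\epsilon_i$ be the
cyclic differences of their longitudes, so that $\sum\epsilon_i=0$. Then
$c_3=\cos\psi_1\cos\psi_2\cos(\frac{2\pi}3+\epsilon_3)+\sin\psi_1\sin\psi_2$. Up to terms
of third order,
$$
\log(-2c_3)=\sqrt3\,\epsilon_3-2\epsilon_3^2-\tfrac12(\psi_1^2+\psi_2^2)-2\psi_1\psi_2,
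$$
and therefore $\log(-8c_1c_2c_3)=-2\sum\epsilon_i^2-(\sum\psi_i)^2$. So $H$ has rank
$8+2+1=11$. Its kernel has dimension 3 and contains $K$, hence equals $K$.

2) We claim that $E=S_1^*+S_2^*+S_3^*+\R Y_0$. The group acts transitively on triples of
planes, so it suffices to obtain the fibre $U_1\otimes U_2\otimes U_3$ at $X^*$. Apply the
matrices $ee^\top$, $u_ie^\top$ and $eu_i^\top$ to $X^*$ in mode $i$. Up to the factor
$\kappa$, this produces $Y_1,Y_2,Y_3$, the tensor $u_1\otimes u_2\otimes u_3$, and the
pairwise sums of the three basis tensors with exactly two factors $e$. Together with $Y_0$
these span the fibre.

3) By Lemma \ref{lem_fixed} and \eqref{line}, $\Pi_i$ is the identity on $\hat K$. It
vanishes on $S_i^*$, because $S_i(g_iX^*)=S_i^*$ for invertible $g$. Expanding
\eqref{pyth2} to second order and polarizing gives
\begin{equation}\label{polar}
H(v,s)-H(\Pi_iv,\Pi_is)=\langle v-\Pi_iv,\,s-\Pi_is\rangle,\qquad v,s\in E .
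\end{equation}
Let $v$ be fixed by all $\Pi_i$. By 2) we may subtract a multiple of $Y_0$ and assume
$v\in S_1^*+S_2^*+S_3^*$. By \eqref{polar} we have $H(v,s)=0$ for $s\in S_i^*$. So
$H(v,v)=0$ and $v\in K$. This shows that $\sum_i\|v-\Pi_iv\|$ is a norm on $E/\hat K$.

4) We conclude by the energy argument for semidefinite Gauss--Seidel iterations, cf.\
\cite{Kel,U12}. Apply $\Pi_1,\Pi_2,\Pi_3$ cyclically to some $v\in E$. By \eqref{polar}
the squared increments have sum at most $H(v,v)$. Hence $(I-\Pi_i)\Lambda^nv\to0$ for each
$i$, that is, $\Lambda^nv\to0$ in $E/\hat K$.
\end{proof}

\subsection{The drift}

\begin{proof}[Proof of Theorem \ref{thm_open}]
1) We first choose coordinates. Let $L$ be the orthogonal complement of $\hat K$ in $E$,
with projection $P_L$. Near $X^*$ the set $\{X\in\M:X-X^*\perp K\}$ is a manifold with
tangent space $\R Y_0\oplus L$ at $X^*$, and it contains the line $X^*+tY_0$. By (d), the
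functions
$$
t=\Delta(X)/(4\kappa^3),\qquad y=P_L(X-X^*)
$$
form a chart on it, whose inverse $\chi$ satisfies $\chi(t,0)=X^*+tY_0$. The rotation
$R=\operatorname{diag}(-1,-1,1)$ fixes $X^*$ and $Y_0$, so
$R\cdot\chi(t,y)=\chi(t,R\cdot y)$.

The map $(Q,t,y)\mapsto Q\cdot\chi(t,y)$ is a local diffeomorphism at $(I,0,0)$ into $\M$.
Hence
$$
\Phi(\chi(t,y))=\Gamma(t,y)\cdot\chi\big(t^+(t,y),y^+(t,y)\big)
$$
with unique smooth maps $\Gamma,t^+,y^+$ taking the values $I,0,0$ at the origin. By
uniqueness, $\Gamma(t,R\cdot y)=R\,\Gamma(t,y)R$ and $y^+(t,R\cdot y)=R\cdot y^+(t,y)$.
Since $\Lambda Y_0=Y_0$, we have $\Gamma(t,0)=I+O(t^2)$ and
\begin{equation}\label{yplus}
y^+=Ay+t^2v_0+O(|t|^3+|t|\|y\|+\|y\|^2).
\end{equation}
Here $v_0\in L$ is fixed by $R$, and $A=P_L\Lambda|_L$ commutes with $R$. By Lemma
\ref{lem_linear}, $A$ is a strict contraction for some norm $|\cdot|$ on $L$. The vector
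$\zeta=(I-A)^{-1}v_0$ is fixed by $R$.

By Lemma \ref{lem_linear}, $f(\chi(t,y))-\frac{15}4$ is comparable to $t^2+\|y\|^2$ near
the origin. By Lemma \ref{lem_fixed}, $X_{3n}$ approaches $N$ and $f(X_{3n})$ decreases to
$\frac{15}4$. It follows by induction that for all large $n$
$$
X_{3n}=Q_n\cdot\chi(t_n,y_n),\quad Q_{n+1}=Q_n\Gamma(t_n,y_n),\quad
(t_{n+1},y_{n+1})=(t^+,y^+)(t_n,y_n),
$$
with rotations $Q_n$ and $(t_n,y_n)\to0$. As $X_{3n}$ has rank two, $t_n>0$.

2) Next we show that $y_n=t_n^2\zeta+O(t_n^3)$. A step $X^+=\Phi_i(X)$ can be written as
$X^+=g_iX$ with $g=I+(X^+-X)_{(i)}X_{(i)}^\dagger$. So near $N$, (c) gives
\begin{equation}\label{ratio}
\Delta(X^+)=\Delta(X)\Big(1+2\tr\big((X^+-X)_{(i)}X_{(i)}^\dagger\big)
+O(\|X^+-X\|^2)\Big).
\end{equation}
In particular $t_{n+1}/t_n\to1$. For $\zeta_n=y_n/t_n^2$ and large $n$, \eqref{yplus} now
gives $|\zeta_{n+1}|\leq\varrho|\zeta_n|+C$ with $\varrho<1$. Hence $y_n=O(t_n^2)$. By
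\eqref{line} the steps of the following sweep are then $O(t_n^2)$, and
$t_{n+1}=t_n(1+O(t_n^2))$ by \eqref{ratio}. Using \eqref{yplus} again,
$\zeta_{n+1}-\zeta=A(\zeta_n-\zeta)+O(t_n)$. The same contraction argument shows that
$(\zeta_n-\zeta)/t_n$ is bounded, as claimed.

3) We therefore study one sweep $X^{(1)},X^{(2)},X^{(3)}$ started from
$X^{(0)}=\chi(t,t^2\zeta)$. These four tensors are smooth in $t$, fixed by $R$, and equal
to $X^*+tY_0+O(t^2)$. So
$$
X^{(i)}-X^{(i-1)}=t^2s_i+O(t^3),\qquad s_i\in S_i^*,\quad R\cdot s_i=s_i .
$$
A skew matrix which commutes with $R$ is a multiple of $J$. Hence
$\Gamma(t,t^2\zeta)=I+\omega t^2J+O(t^3)$ for some $\omega\in\R$. Moreover $t^+=t+O(t^3)$
by \eqref{ratio}, and $y^+=t^2\zeta+O(t^3)$ by \eqref{yplus}. This gives
\begin{equation}\label{sum}
s_1+s_2+s_3=\omega(J_1+J_2+J_3)X^* .
\end{equation}

For $i=2,3$ both $T-X^{(i-1)}$ and $T-X^{(i)}$ are orthogonal to $X^{(i-1)}$. So
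$s_2,s_3\perp X^*$, and then $s_1\perp X^*$ by \eqref{sum}. Let
$D=\operatorname{diag}(1,1,-2)$. The elements of $S_i^*$ fixed by $R$ are the $g_iX^*$
with $g$ commuting with $R$. They form the span of the orthogonal tensors $X^*$,
$D_iX^*=X^*-3\kappa Y_i$ and $J_iX^*$. Thus $s_i=\eta_iD_iX^*+\omega_iJ_iX^*$. Since
$Je=0$ and $Ju_i\perp U_i(X^*)$, the three $J_iX^*$ are orthogonal to each other and to
the $Y_l$. Now \eqref{sum} shows that $\omega_i=\omega$ and that the $\eta_i$ are equal:
\begin{equation}\label{si}
s_i=\eta D_iX^*+\omega J_iX^*,\qquad i=1,2,3.
\end{equation}

4) The normal equations determine $\eta$ and $\omega$. For a matrix $g$ of trace zero put
$m_i(X)=\langle X-T,g_iX\rangle$. Then $m_i(X^{(i)})=0$. Since $T$ is the determinant,
$\sum_i\langle T,g_iX\rangle=\tr(g)\langle T,X\rangle=0$. Therefore
\begin{equation}\label{balance}
\begin{aligned}
\langle X^{(2)},(g_1+g_2+g_3)X^{(2)}\rangle
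&=\big[m_1(X^{(2)})-m_1(X^{(1)})\big]-\big[m_3(X^{(3)})-m_3(X^{(2)})\big]\\
&=t^2\big[\langle s_2,g_1X^*\rangle+\langle X^*-T,g_1s_2\rangle
-\langle s_3,g_3X^*\rangle\big]+O(t^3),
\end{aligned}
\end{equation}
where we used $g_3s_3\in S_3^*\perp X^*-T$.

For $g=J$ the left hand side is zero. For $g=D$ it is $-6t^2+O(t^3)$, because the
symmetric operator $D_1+D_2+D_3$ annihilates $X^*$ and multiplies $Y_0$ by $-6$. To
evaluate the right hand side, we use
$\det(e,u_i,Ju_l)=\langle u_i,u_l\rangle=-\frac12$ for $i\neq l$ and compute
\begin{gather*}
\|D_iX^*\|^2=\tfrac92,\qquad \|J_iX^*\|^2=\tfrac32,\qquad
\langle D_1X^*,D_2X^*\rangle=\langle T,D_1D_2X^*\rangle=-\tfrac94,\\
\langle T,J_1J_2X^*\rangle=\tfrac34,\qquad
\langle T,J_1D_2X^*\rangle=\tfrac{3\sqrt3}4,\qquad
\langle T,D_1J_2X^*\rangle=-\tfrac{3\sqrt3}4 .
\end{gather*}
Inserting \eqref{si} in \eqref{balance}, first for $g=J$ and then for $g=D$, we obtain
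$$
0=-\tfrac{3\sqrt3}4\eta-\tfrac34\omega-\tfrac32\omega,\qquad
-6=-\tfrac94\eta+\tfrac{3\sqrt3}4\omega-\tfrac92\eta .
$$
The solution is
$$
\eta=\frac45,\qquad \omega=-\frac4{5\sqrt3}.
$$

5) We return to the run. By 2), the sweep from $\chi(t_n,y_n)$ has the steps
$t_n^2s_i+O(t_n^3)$. The matrix $X^*_{(i)}(X^*_{(i)})^\dagger$ is the projection on
$\operatorname{span}(e,u_i)$, so \eqref{si} gives
$\tr\big((s_i)_{(i)}(X^*_{(i)})^\dagger\big)=-\eta$. Three applications of \eqref{ratio}
yield
$$
t_{n+1}=t_n\big(1-\tfrac{24}5t_n^2+O(t_n^3)\big).
$$
Thus $t_{n+1}^{-2}-t_n^{-2}=\frac{48}5+O(t_n)$, and $t_n^2=\frac5{48n}+O(n^{-3/2})$. Since
$f(X_{3n})=\frac{15}4+t_n^2+O(t_n^3)$, this proves the formula for the values.

Finally, $Q_{n+1}=Q_n\exp(\omega t_n^2J)+O(t_n^3)$. With
$\phi_n=\frac{5\omega}{48}\log n=-\frac{\log n}{12\sqrt3}$ we have
$\omega t_n^2=\phi_{n+1}-\phi_n+O(n^{-3/2})$. So the rotations $Q_ne^{-\phi_nJ}$ have
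increments $O(n^{-3/2})$, and they converge to some $Q$ with error $O(n^{-1/2})$. As
$X_{3n}=Q_n\cdot X^*+O(t_n)$, the formula for $X_{3n}$ follows. The curve
$\phi\mapsto e^{\phi J}\cdot X^*$ is periodic and not constant. Since $\phi_n\to-\infty$
and $\phi_{n+1}-\phi_n\to0$, the last statement follows too.
\end{proof}

\begin{remark}
1) The constants can be checked against \eqref{pyth2}. By \eqref{si},
$\|s_i\|^2=\frac92\eta^2+\frac32\omega^2=\frac{16}5$. So a sweep lowers $f$ by
$\frac{48}5t_n^4$ to leading order, which agrees with $t_n^2-t_{n+1}^2$.

2) The infimum of $f$ over tensors of rank two is $\frac{15}4$. The theorem can be applied
from any sweep onwards. Hence no run whose values approach the infimum converges.
\end{remark}

\section{Arbitrary order and rank}\label{sec_general}

\begin{theorem}\label{thm_all}
{\bf (Convergence holds only in rank one).} For $d\geq3$ and $r\geq1$ the following are
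equivalent.
\begin{enumerate}
\item[\rm(i)] $r=1$.
\item[\rm(ii)] For all targets of order $d$, the $X_k$ converge in every regular run.
\item[\rm(iii)] For all targets of order $d$, the $X_k$ converge in every regular run with
bounded factors.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is due to Uschmajew \cite{U15}. It also follows from
Theorem \ref{thm_partial}, as then $\sigma_k=1$. Clearly (ii)$\Rightarrow$(iii). For
$r\geq2$ we extend the run of Theorem \ref{thm_bounded} so as to contradict (iii).

1) Enlarge each $V_i$ by orthonormal vectors $e_3,\dots,e_r$ orthogonal to $V_i$. Add
$\sum_je_j\otimes e_j\otimes e_j$ to $T$, and add these $r-2$ terms to the initial
decomposition. In each subproblem the new products $b_j=e_j\otimes e_j$ are orthonormal
and orthogonal to $b_1,b_2$. So the subproblem decouples and has a unique solution. The
new factors stay fixed, and the old ones move as before.

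2) For $d>3$, multiply the target and all terms by a fixed unit vector in each additional
mode. After the step in mode 3, the residual is orthogonal to each of the $r$ terms, and
these are linearly independent. In the additional modes the current factors therefore
satisfy \eqref{normal} and are its only solution. These steps change nothing.
\end{proof}

\begin{remark}
Both of our targets have a continuous symmetry, and by Proposition \ref{prop_generic} a
counterexample with $d=3$, $r=2$ has to be non-generic. We do not know whether Proposition
\ref{prop_generic} extends to all ranks. Nor do we know whether failure with bounded
factors can occur for a set of starting points of positive measure.
\end{remark}

\section{Examples}\label{sec_ex}

\begin{example}
{\bf (An explicit start).} Theorem \ref{thm_open} applies to
$$
X_0=\kappa\bigotimes_{i=1}^3\big(u_i+\tfrac12e\big)
-\kappa\bigotimes_{i=1}^3\big(u_i-\tfrac12e\big)=X^*+\tfrac\kappa4Y_0,
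$$
because $f(X_0)=\frac{15}4+\frac3{64}<4$. It also applies with positive probability to
factors drawn from a Gaussian distribution. The drift is hard to notice numerically.
Asymptotically, a turn by the angle $\pi$ multiplies the number of sweeps by
$e^{12\sqrt3\pi}>10^{28}$.
\end{example}

\begin{example}
{\bf (The spare parameter).} In Theorem \ref{thm_partial} the rank-one terms need not
converge. Let $r=3$, $u=e_1+e_2$, and consider in $\R\otimes\R^2\otimes\R^2$ the tensor
$$
T=1\otimes(e_1-v)\otimes e_1+1\otimes(e_2-v)\otimes e_2+1\otimes v\otimes u,
$$
which does not depend on $v\in\R^2$. Let the steps in mode 2 alternate between $v=u$ and
$v=-u$, and let the other steps change nothing. This is a run of ALS. In mode 1 the
products $b_1,b_2,b_3$ are independent for both values of $v$, so the hypothesis of the
theorem holds.
\end{example}

\begin{example}
{\bf (Tensor rings).} Consider the format $X_{klm}=\tr(A_kB_lC_m)$ with $2\times2$
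matrices. If all $B_l$ and $C_m$ are diagonal, the off-diagonal entries of the $A_k$ do
not affect $X$, and the least squares solution of minimal norm sets them to zero. The same
holds in the other two modes. Started from diagonal matrices, ALS with minimal norm
solutions thus coincides with ALS for two rank-one terms. Both counterexamples carry over
to this format.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony, B. Andrews. Convergence of the iterates of descent
methods for analytic cost functions. \emph{SIAM J. Optim.} 16 (2005), 531--547.

\bibitem{ASV} D. Arvanitakis, V. Srinivas, A. Vijayaraghavan. Open problem: How much
overparametrization is needed for ALS in tensor decomposition? \emph{Proc. 39th Conference
on Learning Theory}, PMLR 336 (2026), 7105--7110.

\bibitem{AB} H. Attouch, J. Bolte. On the convergence of the proximal algorithm for
nonsmooth functions involving analytic features. \emph{Math. Program.} 116 (2009), 5--16.

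\bibitem{BP} J. Bolte, E. Pauwels. Curiosities and counterexamples in smooth convex
optimization. \emph{Math. Program.} 195 (2022), 553--603.

\bibitem{CC} J.D. Carroll, J.-J. Chang. Analysis of individual differences in
multidimensional scaling via an $N$-way generalization of ``Eckart--Young'' decomposition.
\emph{Psychometrika} 35 (1970), 283--319.

\bibitem{dSL} V. de Silva, L.-H. Lim. Tensor rank and the ill-posedness of the best
low-rank approximation problem. \emph{SIAM J. Matrix Anal. Appl.} 30 (2008), 1084--1127.

\bibitem{EHK} M. Espig, W. Hackbusch, A. Khachatryan. On the convergence of alternating
least squares optimisation in tensor format representations. arXiv:1506.00062.

\bibitem{GS} L. Grippo, M. Sciandrone. On the convergence of the block nonlinear
Gauss--Seidel method under convex constraints. \emph{Oper. Res. Lett.} 26 (2000),
127--136.

\bibitem{Har} R.A. Harshman. Foundations of the PARAFAC procedure. \emph{UCLA Working
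Papers in Phonetics} 16 (1970), 1--84.

\bibitem{HINW} N. Hu, M.A. Iwen, D. Needell, R. Wang. Convergence of the alternating least
squares algorithm for CP tensor decompositions. arXiv:2505.14037.

\bibitem{Kel} H.B. Keller. On the solution of singular and semidefinite linear systems by
iteration. \emph{SIAM J. Numer. Anal.} 2 (1965), 281--290.

\bibitem{KB} T.G. Kolda, B.W. Bader. Tensor decompositions and applications. \emph{SIAM
Rev.} 51 (2009), 455--500.

\bibitem{KDS} W.P. Krijnen, T.K. Dijkstra, A. Stegeman. On the non-existence of optimal
solutions and the occurrence of ``degeneracy'' in the CANDECOMP/PARAFAC model.
\emph{Psychometrika} 73 (2008), 431--439.

\bibitem{Loj} S. \L ojasiewicz. \emph{Ensembles semi-analytiques}. Lecture notes, IHES,
1965.

\bibitem{Mil} J. Milnor. \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem{Moh} M.J. Mohlenkamp. Musings on multilinear fitting. \emph{Linear Algebra Appl.}
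438 (2013), 834--852.

\bibitem{Noll} D. Noll. Convergence of the EM algorithm via proximal techniques. arXiv
preprint, January 2026.

\bibitem{ORU} I.V. Oseledets, M.V. Rakhuba, A. Uschmajew. Alternating least squares as
moving subspace correction. \emph{SIAM J. Numer. Anal.} 56 (2018), 3459--3479.

\bibitem{Pow} M.J.D. Powell. On search directions for minimization algorithms. \emph{Math.
Program.} 4 (1973), 193--201.

\bibitem{SDL} A. Stegeman, L. De Lathauwer. Are diverging CP components always nearly
proportional? arXiv:1110.1988.

\bibitem{U12} A. Uschmajew. Local convergence of the alternating least squares algorithm
for canonical tensor approximation. \emph{SIAM J. Matrix Anal. Appl.} 33 (2012), 639--652.

\bibitem{U15} A. Uschmajew. A new convergence proof for the higher-order power method and
generalizations. \emph{Pac. J. Optim.} 11 (2015), 309--321.

\bibitem{WC} L. Wang, M.T. Chu. On the global convergence of the alternating least squares
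method for rank-one approximation to generic tensors. \emph{SIAM J. Matrix Anal. Appl.} 35
(2014), 1058--1072.

\bibitem{XY} Y. Xu, W. Yin. A block coordinate descent method for regularized multiconvex
optimization with applications to nonnegative tensor factorization and completion.
\emph{SIAM J. Imaging Sci.} 6 (2013), 1758--1789.

\bibitem{Yang} Y. Yang. On global convergence of alternating least squares for tensor
approximation. \emph{Comput. Optim. Appl.} 84 (2023), 509--529.

\end{thebibliography}
\end{document}
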